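\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short derivation of 1D Vlasov-Poisson]{A short derivation of the 1D Vlasov-Poisson equation from quantum many-body dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
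\subjclass[2020]{Primary 35Q83, 35Q55; Secondary 35D30, 81Q20, 81V70.}

\begin{abstract}
Chen, Shen, Zhang and Zhang derived the 1D Vlasov-Poisson equation, globally in time and with its conservation laws, from the dynamics of $N$ bosons with a screened Coulomb interaction. We give a short, self-contained proof of their theorem. Since the force is bounded, the limit measure has, at almost every time, a single velocity over each atom of its density. The two-particle wave functions that appear in the nonlinear term are then almost symmetric near the diagonal, and the odd singularity of the force cancels. This replaces the induction on velocity moments and the exponential moment bound of the earlier proof. It also requires one semiclassical derivative of the initial data instead of infinitely many.
\end{abstract}
\keywords{Quantum many-body dynamics, Vlasov-Poisson equation, measure solution, Wigner measure, semiclassical limit}
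\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ bosons on the line, all initially in the same state. In the mean-field scaling their wave function solves
\begin{equation}\label{eq:N}
i\hbar\pa_t\Psi=\Big(-\frac{\hbar^2}{2}\sum_{j=1}^N\pa_{x_j}^2+\frac1N\sum_{j<l}V_\ve(x_j-x_l)\Big)\Psi,
\qquad \Psi(0)=(\psi^{\mathrm{in}})^{\otimes N}.
\end{equation}
The interaction is the screened Coulomb potential
\[
V_\ve(x)=\frac{\sigma}{2}|x|e^{-\ve|x|},\qquad \sigma\in\{+1,-1\}.
\]
Let $\gamma^{(1)}(t,x,x')$ be the kernel of the one-particle marginal of $\Psi(t)$. Its Wigner transform is
\[
f^{(1)}_{N,\hbar,\ve}(t,x,\xi)=\frac1{2\pi}\int_\R e^{-i\xi y}\gamma^{(1)}\Big(t,x+\frac{\hbar y}2,x-\frac{\hbar y}2\Big)dy .
\]
As $(N,\hbar,\ve)\to(\infty,0,0)$, one expects it to approach a solution of the Vlasov-Poisson equation
\begin{equation}\label{eq:VP}
\pa_tf+\xi\pa_xf-\pa_\xi(Ef)=0,\qquad E=K*\rho,\qquad K=\frac\sigma2\sgn ,
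\end{equation}
where $\rho(t,dx)$ is the $x$-marginal of $f(t,dx,d\xi)$. We always set $\sgn 0=0$, so that $K*\rho$ is defined at every point. Convergence is tested against the Lions--Paul space \cite{LP93}
\[
\A=\big\{\phi\in C_0(\R^2):\mathcal F_\xi\phi\in L^1(\R_y;C_0(\R_x))\big\},\qquad
\n{\phi}_\A=\int_\R\sup_x|\mathcal F_\xi\phi(x,y)|\,dy,
\]
where $\mathcal F_\xi\phi(x,y)=\int e^{-i\xi y}\phi(x,\xi)d\xi$.

Such a limit was established by Chen, Shen, Zhang and Zhang \cite[Theorem 1.1]{CSZZ}. The purpose of this paper is to prove their theorem by a much shorter argument, which gives it in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $(N_n,\hbar_n,\ve_n)\to(\infty,0,0)$ with $\hbar_n\log N_n\to\infty$. Let $f_n^{(1)}$ be the Wigner transform associated with \eqref{eq:N} for these parameters and for data $\psi_n^{\mathrm{in}}$ such that
\begin{equation}\label{eq:data}
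\n{\psi_n^{\mathrm{in}}}_{L^2}=1,\qquad \n{x\psi_n^{\mathrm{in}}}_{L^2}\le M,\qquad \n{\hbar_n\pa_x\psi_n^{\mathrm{in}}}_{L^2}\le M .
\end{equation}
Then there is a narrowly continuous family $(f(t))_{t\ge0}$ of probability measures on $\R^2$ such that, along a subsequence, $f_n^{(1)}(t)\to f(t)$ weakly$^*$ in $\A'$ for every $t\ge0$, and
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\int_0^T\lra{f^{(1)}_n(t)-f(t),\phi(t)}\,dt=0
\qquad\text{for all $T>0$, $\phi\in L^1([0,T];\A)$}.
\end{equation}
The limit is a weak solution of \eqref{eq:VP} with initial datum $f(0)$, in the sense of Definition \ref{def:weak}. Its mass, momentum and energy,
\begin{equation}\label{eq:laws}
\iint f(t),\qquad \iint\xi f(t),\qquad
\iint\xi^2f(t)+\frac\sigma2\iint|x-z|\,\rho(t,dx)\rho(t,dz),
\end{equation}
are finite and independent of $t\ge 0$.
\end{theorem}

\begin{remark}[The initial data]
In \cite{CSZZ} the last bound in \eqref{eq:data} is replaced by $\n{\hbar^l\pa_x^l\psi^{\mathrm{in}}}_{L^2}\le C^ll^l$ for all $l$. We use only the case $l=1$.
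\end{remark}

\begin{remark}[The parameters]
The theorem of \cite{CSZZ} asserts convergence along some sequence $(N,\hbar,\ve)\to(\infty,0,0)$. Its proof takes $N$ so large that the mean-field error in \cite[Corollary 2.2]{CSZZ} vanishes, which forces $\log N\gtrsim\hbar^{-3/2}\ve^{-1/2}$. Every such sequence satisfies $\hbar\log N\to\infty$. Thus Theorem \ref{thm:main} contains both the statement of \cite{CSZZ} and the whole regime covered by its proof. We make no claim when $N$ grows more slowly.
\end{remark}

The semiclassical limit to the Vlasov-Poisson equation goes back to Lions and Paul \cite{LP93} and Markowich and Mauser \cite{MM93}, whose assumptions exclude pure states. For pure states the limit may be a singular measure. In one dimension, Zheng and Majda \cite{ZM94} constructed measure solutions with an exponential velocity moment, and Zhang, Zheng and Mauser \cite{ZZM02} obtained such solutions from the Schr\"odinger-Poisson equation. The proof in \cite{CSZZ} follows the scheme of \cite{ZZM02}. It estimates all derivatives of the wave function, passes to the limit in the equation for each velocity moment by induction, removes the quantum remainders by a second iteration, and recovers \eqref{eq:VP} from its moments through an exponential bound. That work addresses two difficulties.

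\begin{enumerate}
\item \emph{The nonlinear term.} The field $E$ jumps exactly where $\rho$ has atoms, so weak convergence does not identify the product $Ef$. The quantum force is moreover nonlocal at scale $\hbar$, and the density may vary on that scale.
\item \emph{The conservation laws.} Weak limits can lose energy.
\end{enumerate}

Our treatment of (1) has a classical antecedent. Hauray \cite{Hau13} gave a simpler proof of the existence theorem of \cite{ZM94}, needing only a first velocity moment, by a particle approximation with the convention $\sgn0=0$. In constructing the particle dynamics he uses that two particles at the same position have the same velocity for almost every time, together with the action--reaction principle. For the linear Schr\"odinger equation with a conical potential, Fermanian-Kammerer, G\'erard and Lasser \cite{FGL13} proved the related fact that, at almost every time, the Wigner measure does not charge velocities transverse to the singular set. Symmetrizing an odd kernel is the device of Delort \cite{Del91} and Schochet \cite{Sch95} for vortex sheets; see also Poupaud \cite{Pou02}. What we add is a Fourier proof of the single-velocity property for the nonlinear quantum limit, and a symmetrization of wave functions that handles the full quantum force at once.

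\subsection{Outline of the Proof}
The argument has four steps.

\smallskip
\noindent\textbf{Step 1. Reduction to one particle.}
In Section \ref{sec:mf} we compare \eqref{eq:N} with the Hartree equation by the counting method of Pickl \cite{Pic11,KP10}. The estimate is uniform in $\ve$.

\smallskip
\noindent\textbf{Step 2. Compactness.}
In Section \ref{sec:comp} we take the Fourier transform $F_n(t,k,y)$ of the Wigner function in both variables. It solves a transport equation with a bounded source, and the limit measure comes from Bochner's theorem.

\smallskip
\noindent\textbf{Step 3. Conservation laws.}
In Section \ref{sec:cons} we check that every solution of \eqref{eq:VP} with locally bounded second moments conserves \eqref{eq:laws}. So (2) requires no convergence of the quantum energies.

\smallskip
\noindent\textbf{Step 4. The nonlinear term.}
Section \ref{sec:nonlin} is the core of the paper. For large $k$, the transport equation makes $F_n(\cdot,k,y)$ almost a time translate of $F_n(\cdot,k,0)$. Averaging in $k$ shows that each atom of $\rho(t)$ carries a single velocity for almost every $t$. At such a time $\psi_n(x+\hbar a)\psi_n(z)$ is almost symmetric in $(x,z)$ near $x=z$. Since $K$ is odd, the diagonal contributes nothing to the force.

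\smallskip
Section \ref{sec:end} completes the proof, and Appendix \ref{app} recalls the notion of weak solution. Apart from textbook analysis, the only result we quote is Vol'pert's chain rule \eqref{eq:volpert}. It serves only to match our convention $\sgn0=0$ with Definition \ref{def:weak}.

\begin{notation}
We write $P=-i\hbar\pa_x$, and $\n{\cdot}$ for the $L^2$ norm or the operator norm. Inner products are linear in the second argument. Narrow convergence means convergence against bounded continuous functions. We abbreviate $\hbar_n,\ve_n$ to $\hbar,\ve$.
\end{notation}

\section{Reduction to the Hartree Equation}\label{sec:mf}

The function $K_\ve=V_\ve'=K(x)(1-\ve|x|)e^{-\ve|x|}$ satisfies
\begin{equation}\label{eq:K}
|K_\ve(x)|\le\tfrac12,\qquad |K_\ve(x)-K(x)|\le\ve|x| .
\end{equation}
Let $\psi^{\mathrm{in}}$ satisfy \eqref{eq:data}, and let $\psi$ solve the Hartree equation
\begin{equation}\label{eq:H}
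i\hbar\pa_t\psi=h\psi,\qquad h=\tfrac12P^2+U,\qquad U=V_\ve*|\psi|^2,\qquad\psi(0)=\psi^{\mathrm{in}}.
\end{equation}
Since $V_\ve\in W^{1,\infty}$, the usual contraction argument gives a unique global solution, continuous in time with values in $\{u\in H^1:xu\in L^2\}$, and $\n{\psi(t)}=1$. By \eqref{eq:K}, $|\pa_xU|\le\frac12$. Now
\[
(i\hbar\pa_t-h)P\psi=-i\hbar(\pa_xU)\psi,\qquad (i\hbar\pa_t-h)x\psi=i\hbar P\psi .
\]
Duhamel's formula gives $\n{P\psi(t)}\le M+t/2$ and then $\n{x\psi(t)}\le M+Mt+t^2/4$. Hence
\begin{equation}\label{eq:m}
\n{x\psi(t)},\ \n{P\psi(t)}\le m(t):=(M+1)(1+t)^2 .
\end{equation}
We need no other a priori estimate on $\psi$.

\begin{lemma}\label{lem:mf}
Let $A$ be a bounded operator on $L^2(\R)$, and let $A_1$ be its action in the variable $x_1$. Then
\[
\big|\lra{\Psi(t),A_1\Psi(t)}-\lra{\psi(t),A\psi(t)}\big|\le4\n{A}\,N^{-1/2}e^{4t\,m(t)/\hbar}.
\]
\end{lemma}

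\begin{proof}
We follow \cite{Pic11,KP10}, using the Lipschitz bound on $V_\ve$ in place of its size. Let $p_j$ be the projection onto $\psi(t)$ in the variable $x_j$, and let $q_j=1-p_j$. By symmetry, $\al(t)=\n{q_j\Psi(t)}^2$ does not depend on $j$. For $j\ge2$ put
\[
W_j=V_\ve(x_1-x_j)-U(x_j)-U(x_1).
\]
Both $|V_\ve(x_1-x_j)-U(x_j)|$ and $|U(x_1)|$ are at most $\frac12\int|x_1-z||\psi(z)|^2dz\le\frac12(|x_1|+m)$. Therefore, with $B=2m(t)$,
\[
\n{W_jp_1}\le B,\qquad \n{U(x_1)p_1}\le B/2 .
\]

The Hamiltonian in \eqref{eq:N} minus $h_1$ equals $\frac1N\sum_{j\ge2}W_j-\frac1NU(x_1)$ plus terms that commute with $q_1$. Differentiating $\al$, which is legitimate in the interaction picture because the potentials are bounded, we get
\[
\hbar|\al'|\le2\Big|\Big\langle q_1\Psi,\frac1N\sum_{j\ge2}W_jp_1\Psi\Big\rangle\Big|+\frac BN .
\]
Since $p_jW_jp_j=-\lra{\psi,U\psi}p_j$, we have $q_1p_jW_jp_1p_j=0$. It follows that
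\[
\lra{q_1\Psi,W_jp_1\Psi}=\lra{q_1\Psi,W_jp_1q_j\Psi}+\lra{q_1\Psi,\zeta_j},\qquad \zeta_j=q_jW_jp_1p_j\Psi .
\]
The first term is at most $B\al$ in modulus. For the second, $\n{\zeta_j}\le B$. If $l\ge 2$ and $l\ne j$, then $q_l$ commutes with $q_jW_jp_1p_j$, so
\[
|\lra{\zeta_j,\zeta_l}|=|\lra{q_l\zeta_j,q_j\zeta_l}|\le B^2\al .
\]
Thus $\n{\frac1N\sum_j\zeta_j}^2\le B^2(\al+\frac1N)$, and altogether $\hbar|\al'|\le4B(\al+\frac1N)$. As $\al(0)=0$, Gronwall's lemma gives $\al(t)\le N^{-1}e^{8tm(t)/\hbar}$.

Finally, $A'=A_1-\lra{\psi,A\psi}$ satisfies $p_1A'p_1=0$. So $A'=q_1A'+p_1A'q_1$, and $|\lra{\Psi,A'\Psi}|\le2\n{A'}\sqrt\al\le4\n{A}\sqrt\al$.
\end{proof}

\section{Compactness in Fourier Variables}\label{sec:comp}

Let $\psi_n$ be the solution of \eqref{eq:H} with datum $\psi_n^{\mathrm{in}}$. Let $U_n$ be its potential and $E_n=\pa_xU_n=K_\ve*|\psi_n|^2$ its field. Set
\[
w_n(t,x,y)=\psi_n\Big(t,x+\frac{\hbar y}2\Big)\ol{\psi_n\Big(t,x-\frac{\hbar y}2\Big)},\qquad
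F_n(t,k,y)=\int_\R e^{ikx}w_n(t,x,y)\,dx .
\]
By \eqref{eq:H}, in the sense of distributions,
\[
\pa_tw_n=i\pa_x\pa_yw_n-\frac i\hbar\Big(U_n\Big(t,x+\frac{\hbar y}2\Big)-U_n\Big(t,x-\frac{\hbar y}2\Big)\Big)w_n .
\]
Taking the Fourier transform in $x$, we obtain
\begin{equation}\label{eq:F}
\pa_tF_n-k\pa_yF_n=-iyG_n,
\end{equation}
where
\begin{equation}\label{eq:G}
G_n(t,k,y)=\int_{-1/2}^{1/2}\int_\R e^{ikx}E_n(t,x+\hbar\theta y)\,w_n(t,x,y)\,dx\,d\theta .
\end{equation}
The function $F_n$ is $C^1$. By the Cauchy--Schwarz inequality, \eqref{eq:K}, \eqref{eq:m} and \eqref{eq:F},
\begin{equation}\label{eq:bounds}
|F_n|\le1,\quad |G_n|\le\tfrac12,\quad |\pa_kF_n|,|\pa_yF_n|\le m(t),\quad |\pa_tF_n|\le m(t)|k|+\tfrac12|y| .
\end{equation}
By the Arzel\`a--Ascoli theorem we may pass, once and for all, to a subsequence such that $F_n\to F$ locally uniformly on $[0,\infty)\times\R^2$. The next lemma is the standard construction of Wigner measures (compare \cite{LP93}), in the form we need.

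\begin{lemma}\label{lem:comp}
There is a narrowly continuous family of probability measures $f(t)$ such that
\begin{equation}\label{eq:f}
F(t,k,y)=\iint e^{i(kx+y\xi)}f(t,dx,d\xi),\qquad \iint(x^2+\xi^2)f(t)\le2m(t)^2 .
\end{equation}
Moreover, fix $t\ge0$, and for $a,b,c\in\R$ define complex measures on $\R$ by
\[
\mu_n^{a,b}(dx)=\psi_n(t,x+\hbar a)\ol{\psi_n(t,x+\hbar b)}\,dx,\qquad
\mu^{c}(dx)=\int_{\xi\in\R} e^{ic\xi}f(t,dx,d\xi).
\]
Then $\mu_n^{a,b}\to\mu^{a-b}$ and $\mu_n^{a,b}\otimes\mu_n^{a',b'}\to\mu^{a-b}\otimes\mu^{a'-b'}$ narrowly.
\end{lemma}

\begin{proof}
We have $F_n(t,k,y)=\lra{\psi_n,\mathcal T(k,y)\psi_n}$, where $\mathcal T(k,y)u(x)=e^{ik(x+\hbar y/2)}u(x+\hbar y)$. These operators are unitary and satisfy
\[
\mathcal T(k,y)\mathcal T(k',y')=e^{i\hbar(k'y-ky')/2}\,\mathcal T(k+k',y+y').
\]
Expanding $\n{\sum_jc_j\mathcal T(k_j,y_j)\psi_n}^2\ge0$ and letting $n\to\infty$ shows that $F(t,\cdot)$ is positive definite. It is continuous and $F(t,0,0)=1$, so Bochner's theorem provides $f(t)$. L\'evy's continuity theorem gives narrow continuity in $t$. Next,
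\[
2-2\operatorname{Re}F_n(t,k,y)=\n{\mathcal T(k,y)\psi_n-\psi_n}^2
\]
is at most $m^2k^2$ when $y=0$ and at most $m^2y^2$ when $k=0$. The same then holds for $F$, and Fatou's lemma as $k\to0$ or $y\to0$ gives the moment bound.

The measures $\mu_n^{a,b}$ have total variation at most $1$. They are tight, because
\begin{equation}\label{eq:tight}
\int|x|\,|\mu_n^{a,b}|(dx)\le m(t)+\hbar|a| .
\end{equation}
Their Fourier transforms $e^{-i\hbar k(a+b)/2}F_n(t,k,a-b)$ converge to $F(t,k,a-b)$, which is the Fourier transform of $\mu^{a-b}$. Prokhorov's theorem now yields narrow convergence. The same argument applies to the tensor products.
\end{proof}

\section{Conservation Laws for Measure Solutions}\label{sec:cons}

This section concerns \eqref{eq:VP} alone.

\begin{lemma}\label{lem:cons}
Let $(f(t))_{t\ge0}$ be a narrowly continuous family of probability measures whose second moments are locally bounded in $t$. Let $E=K*\rho$, and assume that
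\begin{equation}\label{eq:weak}
\int_0^\infty\iint(\pa_t\phi+\xi\pa_x\phi-E\pa_\xi\phi)\,f(t,dx,d\xi)\,dt=0
\end{equation}
for all $\phi\in C_c^\infty((0,\infty)\times\R^2)$. Then
\begin{equation}\label{eq:test}
\iint\phi f(t)-\iint\phi f(0)=\int_0^t\iint(\xi\pa_x\phi-E\pa_\xi\phi)f(s)\,ds
\end{equation}
for all $t\geq0$ and all smooth $\phi(x,\xi)$ with $|\nabla\phi|\le C(1+|x|+|\xi|)$. The quantities \eqref{eq:laws} are constant in time.
\end{lemma}

\begin{proof}
For compactly supported $\phi$, \eqref{eq:test} follows from \eqref{eq:weak} and narrow continuity. In general, multiply $\phi$ by a cutoff $\chi(x/R,\xi/R)$. All integrands are then bounded by $C(1+x^2+\xi^2)$ uniformly in $R\ge1$, and we let $R\to\infty$.

The mass equals $1$. Taking $\phi=\xi$ gives conservation of momentum, since $\int E\rho=\iint K(x-z)\rho(dx)\rho(dz)=0$ by oddness. Taking $\phi=\xi^2$ gives
\begin{equation}\label{eq:kin}
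\iint\xi^2f(t)-\iint\xi^2f(0)=-2\int_0^t\iint\xi Ef(s)\,ds .
\end{equation}
For the potential energy, let $S_\delta(x)=\frac\sigma2\sqrt{x^2+\delta^2}$ and
\[
\Pi_\delta(t,s)=\iint S_\delta(x-z)\rho(t,dx)\rho(s,dz).
\]
By \eqref{eq:test} with $\phi=S_\delta*\rho(s)$, we have $\pa_t\Pi_\delta(t,s)=\iint\xi\,(S_\delta'*\rho(s))f(t)$. This is jointly continuous in $(t,s)$, by narrow continuity and the moment bound. Since $\Pi_\delta$ is symmetric, it is $C^1$, and
\[
\Pi_\delta(t,t)-\Pi_\delta(0,0)=2\int_0^t\iint\xi\,(S_\delta'*\rho(s))f(s)\,ds .
\]
As $\delta\to0$, $S_\delta\to\frac\sigma2|x|$ uniformly, and $S_\delta'\to K$ boundedly at every point, including $0$. So the right side tends to the negative of \eqref{eq:kin}, and energy is conserved.
\end{proof}

\section{Convergence of the Nonlinear Term}\label{sec:nonlin}

We return to the measure $f$ of Lemma \ref{lem:comp} and set $E=K*\rho$. Points of $\R^2\times\R^2$ are written $(x,\xi,z,\eta)$.

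\subsection{A Single Velocity over Each Atom}
Call a time $t$ \emph{good} if
\begin{equation}\label{eq:good}
(f(t)\otimes f(t))\big(\{x=z,\ \xi\ne\eta\}\big)=0 .
\end{equation}

\begin{lemma}\label{lem:good}
Almost every $t\ge0$ is good.
\end{lemma}

\begin{proof}
Let $k,y,T>0$. Integrate \eqref{eq:F} along the line $\tau\mapsto(t+\tau,k,y-\tau k)$ for $0\le\tau\le y/k$. Using $|G_n|\le\frac12$ and letting $n\to\infty$, we find
\[
|F(t+y/k,k,0)-F(t,k,y)|\le\frac{y^2}{4k}.
\]
Since $|F|\le1$, translating $t$ by $y/k$ changes $\int_0^T|F(t,k,0)|^2dt$ by at most $y/k$. Therefore
\[
\Lambda(k):=\int_0^T\big(|F(t,k,0)|^2-|F(t,k,y)|^2\big)dt
\quad\text{satisfies}\quad|\Lambda(k)|\le\min\Big(T,\ \frac yk+\frac{Ty^2}{2k}\Big).
\]
In particular $\frac1R\int_0^R\Lambda(k)dk\to0$ as $R\to\infty$.

We compute this limit in a second way, as in Wiener's theorem on the atoms of a measure. By \eqref{eq:f},
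\[
|F(t,k,y)|^2=\int\cos\big(k(x-z)+y(\xi-\eta)\big)\,d(f(t)\otimes f(t)).
\]
The mean of the integrand over $0\le k\le R$ tends to $\mathbf 1_{\{x=z\}}\cos(y(\xi-\eta))$. The same holds with $y=0$. By dominated convergence,
\[
\int_0^T\int_{\{x=z\}}\big(1-\cos(y(\xi-\eta))\big)\,d(f(t)\otimes f(t))\,dt=0 .
\]
The integrand is non-negative, and it vanishes for both $y=1$ and $y=\sqrt2$ only when $\xi=\eta$.
\end{proof}

\subsection{Cancellation on the Diagonal}

\begin{lemma}\label{lem:force}
If $t$ is good, then for all $k,y\in\R$,
\[
\lim_{n\to\infty}G_n(t,k,y)=\iint e^{i(kx+y\xi)}E(t,x)f(t,dx,d\xi).
\]
\end{lemma}

\begin{proof}
We suppress $t$. In \eqref{eq:G}, replace $x$ by $x-\hbar\theta y$. The inner integral becomes $e^{-i\hbar k\theta y}\int e^{ikx}E_n\,d\mu_n^{a,b}$, with $a=(\frac12-\theta)y$ and $b=a-y$. By dominated convergence in $\theta$, it suffices to prove that for all $a,b\in\R$,
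\begin{equation}\label{eq:goal}
\int e^{ikx}E_n\,d\mu_n^{a,b}\longrightarrow\int e^{ikx}E\,d\mu^{a-b}.
\end{equation}
Introduce the two-particle functions
\[
u_a(x,z)=\psi_n(x+\hbar a)\psi_n(z),\qquad \wt u_a(x,z)=u_a(z,x),
\]
which have norm $1$ in $L^2(\R^2)$. The left side of \eqref{eq:goal} equals
\[
\iint K_\ve(x-z)e^{ikx}u_a\ol{u_b}\,dxdz .
\]
By \eqref{eq:K} and \eqref{eq:tight}, replacing $K_\ve$ by $K$ changes this by $O(\ve)$. We then split
\[
K=(1-\chi_\delta)K+\chi_\delta K,\qquad \chi_\delta(x)=\max(1-|x|/\delta,0).
\]

\emph{Away from the diagonal.} The function $(1-\chi_\delta)K$ is bounded and continuous, and $u_a\ol{u_b}\,dxdz=\mu_n^{a,b}\otimes\mu_n^{0,0}$. By Lemma \ref{lem:comp}, this part converges as $n\to\infty$ to
\[
\iint((1-\chi_\delta)K)(x-z)e^{ikx}\mu^{a-b}(dx)\rho(dz).
\]
As $\delta\to0$, $(1-\chi_\delta)K\to K$ at every point, and we obtain the right side of \eqref{eq:goal}.

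\emph{Near the diagonal.} Let $R_{n,\delta}$ be the contribution of $\chi_\delta K$. Exchanging $x$ and $z$ and using that $\chi_\delta K$ is odd gives
\[
2R_{n,\delta}=\iint(\chi_\delta K)(x-z)\Big(e^{ikx}u_a\ol{u_b}-e^{ikz}\,\wt u_a\ol{\wt u_b}\Big)dxdz .
\]
For $|x-z|\le\delta$, the modulus of the bracket is at most
\[
|k|\delta\,|u_a||u_b|+|u_a-\wt u_a||u_b|+|\wt u_a||u_b-\wt u_b| .
\]
Hence, by the Cauchy--Schwarz inequality,
\[
4|R_{n,\delta}|\le|k|\delta+D_{n,\delta}(a)^{1/2}+D_{n,\delta}(b)^{1/2},\qquad
D_{n,\delta}(a)=\iint\chi_\delta(x-z)|u_a-\wt u_a|^2dxdz .
\]
Expanding the square, we have
\[
|u_a-\wt u_a|^2dxdz=\mu_n^{a,a}\otimes\mu_n^{0,0}+\mu_n^{0,0}\otimes\mu_n^{a,a}-2\operatorname{Re}\big(\mu_n^{a,0}\otimes\mu_n^{0,a}\big).
\]
Since $\chi_\delta$ is continuous, Lemma \ref{lem:comp} gives
\[
\lim_{n\to\infty}D_{n,\delta}(a)=2\int\chi_\delta(x-z)\big(1-\cos(a(\xi-\eta))\big)\,d(f\otimes f).
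\]
As $\delta\to0$ this tends to $2\int_{\{x=z\}}(1-\cos(a(\xi-\eta)))\,d(f\otimes f)$, which is zero by \eqref{eq:good}. The same is true with $b$ in place of $a$. Thus $\lim_{\delta\to0}\limsup_{n\to\infty}|R_{n,\delta}|=0$, and \eqref{eq:goal} follows.
\end{proof}

\section{Passage to the Vlasov-Poisson Equation}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be given by Lemma \ref{lem:comp}, and let $E=K*\rho$.

\smallskip
\noindent\textbf{Step 1. Convergence of the Wigner transforms.}
For $\phi\in\A$ and $y\in\R$, define
\[
A(y)u(x)=\mathcal F_\xi\phi\Big(x+\frac{\hbar y}2,y\Big)u(x+\hbar y),\qquad\text{so that}\quad\int\n{A(y)}\,dy=\n{\phi}_\A .
\]
Let $\Psi_n$ be the solution of \eqref{eq:N}. By the definitions of the Wigner transform and of $\mu_n^{a,b}$,
\begin{align*}
\lra{f_n^{(1)}(t),\phi}&=\frac1{2\pi}\int\lra{\Psi_n,A(y)_1\Psi_n}\,dy,\\
\lra{\psi_n,A(y)\psi_n}&=\int\mathcal F_\xi\phi(x,y)\,\mu_n^{y/2,-y/2}(dx).
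\end{align*}
Because $\hbar\log N\to\infty$, the error in Lemma \ref{lem:mf} tends to zero. Lemma \ref{lem:comp} and dominated convergence in $y$ then give, for every $t\ge0$,
\[
\lra{f_n^{(1)}(t),\phi}\longrightarrow\frac1{2\pi}\iint\mathcal F_\xi\phi(x,y)\,\mu^y(dx)\,dy=\iint\phi f(t).
\]
Since $|\lra{f_n^{(1)}(t),\phi}|\le\n{\phi}_\A$, dominated convergence in $t$ gives \eqref{eq:conv}.

\smallskip
\noindent\textbf{Step 2. The equation and the conservation laws.}
Write $\phi\in C_c^\infty((0,\infty)\times\R^2)$ as $\phi=\iint e^{i(kx+y\xi)}\Phi(t,k,y)\,dkdy$, with $\Phi$ a Schwartz function. Testing \eqref{eq:F} against $\Phi$ gives
\[
\iiint\big(F_n(\pa_t\Phi-k\pa_y\Phi)-iyG_n\Phi\big)\,dkdydt=0 .
\]
By \eqref{eq:bounds} and Lemmas \ref{lem:good} and \ref{lem:force}, we may pass to the limit by dominated convergence. Under the Fourier representation of $\phi$, the functions $\pa_t\Phi$, $-k\pa_y\Phi$ and $iy\Phi$ correspond to $\pa_t\phi$, $\xi\pa_x\phi$ and $\pa_\xi\phi$. So the limit identity is \eqref{eq:weak}. Lemma \ref{lem:cons} now yields the conservation laws.

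\smallskip
\noindent\textbf{Step 3. The conditions of Definition \ref{def:weak}.}
Conditions (2) and (3) hold by construction. By \eqref{eq:bounds},
\[
|F(t,k,y)-F(s,k,y)|\le(m(T)|k|+|y|)\,|t-s|\qquad (0\le s,t\le T),
\]
which gives (5) with $L=3$.

We have $|E|\le\frac12$ and $\pa_xE=\sigma\rho$. For $\vp\in C_c^\infty(\R)$, we have $\int\vp E\,dx=-\int(K*\vp)\,d\rho$ and $(K*\vp)'=\sigma\vp$. Thus \eqref{eq:test} with $\phi=K*\vp$ shows that $\pa_tE=-\sigma\int\xi f(t,\cdot,d\xi)$. Both derivatives are finite measures on $\Omega_T$, which is (1).

Finally, for each $t$ the function $E(t,\cdot)$ is monotone and equals the mean of its one-sided limits at every point. Integration by parts for Stieltjes integrals therefore gives $\pa_x(E^2)=2E\,\pa_xE$. Comparing with \eqref{eq:volpert}, we get $\ol E=E$ almost everywhere for the measure $\rho(t,dx)dt$. Hence (4) follows from \eqref{eq:weak}.
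\end{proof}

\appendix
\section{The Notion of Weak Solution}\label{app}

Let $\Omega_T=(0,T)\times\R$. Here $BV(\Omega_T)$ denotes the locally integrable functions whose gradient is a finite measure. For bounded $u\in BV(\Omega_T)$, Vol'pert's symmetric average $\ol u$ is the approximate limit of $u$ where that exists, and the mean of the two one-sided traces at jump points. It is defined $|\nabla u|$-almost everywhere, and
\begin{equation}\label{eq:volpert}
\nabla(u^2)=2\ol u\,\nabla u
\end{equation}
as measures; see \cite{Vol67} or \cite[Section 3.10]{AFP00}.

The following definition is due to Zheng and Majda \cite{ZM94} and is the one used in \cite[Definition A.1]{CSZZ}. The sign of $E$ and the factor $\frac12$ in $K$ are those dictated by \eqref{eq:N}, as in the proofs of \cite[Sections 6 and 7]{CSZZ}.

\begin{definition}\label{def:weak}
A pair $(E,f)$ is a weak solution of \eqref{eq:VP} if, for every $T>0$:
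\begin{enumerate}
\item $E\in(BV\cap L^\infty)(\Omega_T)$;
\item $f\in L^\infty(0,\infty;\mathcal M^+(\R^2))$;
\item $E=K*\rho$ almost everywhere;
\item for all $\phi\in C_c^\infty((0,T)\times\R^2)$,
\[
\int_0^T\iint(\pa_t\phi+\xi\pa_x\phi-\ol E\pa_\xi\phi)\,f(t,dx,d\xi)\,dt=0;
\]
\item $f\in C^{0,1}([0,T);H^{-L}(\R^2))$ for some $L>0$.
\end{enumerate}
\end{definition}

The equivalence between the use of $\ol E$ and the convention $\sgn0=0$, verified in Section \ref{sec:end}, was pointed out in \cite{Hau13}.

\end{document}
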